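\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\TV}{\operatorname{T.V.}}
\allowdisplaybreaks

\begin{document}
\title[Steady plane supersonic jets]
{Global existence and sharp decay of steady plane supersonic jets in potential flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a steady plane supersonic jet that leaves a nozzle and enters a gas at rest at a slightly different pressure. For potential flow this is a hyperbolic problem with two free streamlines. They reflect waves with no loss of strength to first order, and they turn shocks into rarefactions. For every Mach number $M>1$ and every inflow of bounded variation and small amplitude $\varepsilon$, we construct an entropy solution along the whole infinite jet. Except at one explicit Mach number $M_*$, about $1.454$ for air, the jet converges uniformly to a constant flow at the rate $\varepsilon(1+\varepsilon^2x)^{-1/2}$. The exponent is optimal, and the estimate is false at $M_*$. The same proof gives global existence and $t^{-1/2}$ decay for an isentropic gas with two free ends. Existence follows from wave front tracking and a one-sided estimate over a single crossing of the jet. Decay follows from a barrier for the Riemann invariants, which is built from potentials of the solution and is propagated by one-sided entropies.
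\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

The steady potential flow of a polytropic gas in the plane obeys
\begin{equation}\label{eq:pot}
\partial_x(\rho u)+\partial_y(\rho v)=0,\qquad \partial_xv-\partial_yu=0 .
\end{equation}
Here $U=(u,v)=q(\cos\theta,\sin\theta)$ is the velocity, and the density $\rho$ is determined by Bernoulli's law
\begin{equation}\label{eq:bern}
\frac{q^2}{2}+\frac{\rho^{\gamma-1}}{\gamma-1}=\text{const},\qquad \gamma>1 .
\end{equation}
The pressure, sound speed and Mach number are $p=\rho^\gamma/\gamma$, $c=\rho^{(\gamma-1)/2}$ and $M=q/c$.

Let the gas issue from the segment $\{x=0,\ 0<y<1\}$ into an atmosphere at rest. The jet occupies an unknown region
\[
\Omega=\{(x,y):x>0,\ g_-(x)<y<g_+(x)\},\qquad g_-(0)=0,\quad g_+(0)=1 .
\]
At the exit of the nozzle we prescribe
\begin{equation}\label{eq:inflow}
U(0,y)=U_0(y),\qquad 0<y<1 .
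\end{equation}
The two edges of the jet are streamlines at atmospheric pressure. By \eqref{eq:bern} this pressure corresponds to a speed $\bar q$, so that
\begin{equation}\label{eq:free}
v=u\,g_\pm'(x),\qquad q=\bar q\qquad\text{on }y=g_\pm(x).
\end{equation}
If the exit pressure differs from the atmospheric one, waves start from the lips of the nozzle and are reflected back and forth between the edges. They form the familiar chain of shock cells. We ask whether this flow continues for all $x>0$, and what becomes of the cells.

\begin{definition}[Entropy solution]\label{def:jet}
A triple $(U,g_-,g_+)$ is an entropy solution of \eqref{eq:pot}--\eqref{eq:free} if the following conditions hold.

\noindent{\rm(i)} The functions $g_-<g_+$ are Lipschitz. The velocity $U$ is bounded, satisfies $u>c>0$, and belongs to $BV(\Omega\cap\{x<X\})$ for every $X$.

\noindent{\rm(ii)} Equations \eqref{eq:pot} hold in $\mathcal D'(\Omega)$, and the traces of $U$ satisfy \eqref{eq:inflow}--\eqref{eq:free}.

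\noindent{\rm(iii)} At $\mathcal H^1$-almost every jump point, $\rho$ increases in the direction of the flow.
\end{definition}

The uniform jet $\bar U=(\bar q,0)$, $g_-=0$, $g_+=1$ is the \emph{background solution}, and a bar marks its values. We fix any $K>0$ and assume that
\begin{enumerate}
\item[$(\mathbf{A1})$] the background solution is supersonic, $\bar M>1$;
\item[$(\mathbf{A2})$] the inflow satisfies $\TV\{U_0;(0,1)\}\le K$.
\end{enumerate}
We write $\varepsilon=\|U_0-\bar U\|_{L^\infty}$, and define $M_*>1$ by
\begin{equation}\label{eq:Mstar}
M_*^2=\frac{4\gamma-6+2\sqrt{4\gamma^2+5}}{3\gamma-1}.
\end{equation}

\begin{theorem}\label{thm:jet}
Assume $(\mathbf{A1})$--$(\mathbf{A2})$. There are $\varepsilon_0,C>0$, depending only on the gas, $\bar U$ and $K$, such that for $\varepsilon\le\varepsilon_0$ the problem \eqref{eq:pot}--\eqref{eq:free} has a global entropy solution with the following properties.

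\noindent{\rm(i)} For every $X\ge0$,
\begin{equation}\label{eq:main1}
\begin{gathered}
\|U-\bar U\|_{L^\infty(\Omega)}+\|g_\pm'\|_{L^\infty}+\|g_+-g_--1\|_{L^\infty}\le C\varepsilon,\\
|DU|\big(\Omega\cap\{X<x<X+1\}\big)\le C .
\end{gathered}
\end{equation}

\noindent{\rm(ii)} If $\bar M\neq M_*$, there is a constant vector $U_\infty$ with $|U_\infty|=\bar q$ such that
\begin{equation}\label{eq:main2}
\|U-U_\infty\|_{L^\infty(\Omega\cap\{x>X\})}\le\frac{C\varepsilon}{\sqrt{1+\varepsilon^2X}}\qquad\text{for all }X\ge0 .
\end{equation}

\noindent{\rm(iii)} If the inflow is uniform, $U_0=(\bar q\pm\varepsilon,0)$, then the essential oscillation of $U$ satisfies
\begin{equation}\label{eq:main3}
\operatorname*{osc}_{\Omega\cap\{x>X\}}U\ge\frac{\varepsilon}{C}\qquad\text{for}\quad
X\le\begin{cases}C^{-1}\varepsilon^{-2}&\text{if }\bar M\ne M_*,\\ C^{-1}\varepsilon^{-3}&\text{if }\bar M=M_*.\end{cases}
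\end{equation}
\end{theorem}

\begin{remark}
For $\bar M\ne M_*$, the cells of a uniform inflow keep a strength of order $\varepsilon$ over a length of order exactly $\varepsilon^{-2}$. Estimate \eqref{eq:main2} gives the bound $CX^{-1/2}$ for all admissible inflows. By \eqref{eq:main3}, for each large $X$ some inflow attains this bound up to a constant. The exponent $1/2$ is optimal in this sense. At $\bar M=M_*$, \eqref{eq:main3} shows that \eqref{eq:main2} is false.
\end{remark}

\begin{remark}
The estimates concern the solution that we construct, and uniqueness is not discussed. We do not determine the behavior as $x\to\infty$ when $\bar M=M_*$. The full Euler system, in which shocks leave entropy layers behind them, is not covered.
\end{remark}

The proof also applies to a column of isentropic gas whose ends are kept at constant pressure. In Lagrangian coordinates, its specific volume $\mathsf v$ and velocity $\mathsf u$ satisfy
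\begin{equation}\label{eq:psys}
\partial_t\mathsf v-\partial_z\mathsf u=0,\quad \partial_t\mathsf u+\partial_z\big(\mathsf v^{-\gamma}/\gamma\big)=0\quad(0<z<1),\qquad \mathsf v|_{z=0,1}=1 .
\end{equation}

\begin{theorem}\label{thm:tube}
For $\gamma>1$ and $K>0$ there are $\varepsilon_0,C>0$ with the following property. If $\TV\{(\mathsf v_0,\mathsf u_0)\}\le K$ and $\varepsilon=\|(\mathsf v_0-1,\mathsf u_0)\|_{L^\infty}\le\varepsilon_0$, then \eqref{eq:psys} has a global entropy solution with these data. Its total variation is at most $C$ at all times, and
\[
\|\mathsf v(t)-1\|_{L^\infty}+\Big\|\mathsf u(t)-\int_0^1\mathsf u_0\,dz\Big\|_{L^\infty}\le\frac{C\varepsilon}{\sqrt{1+\varepsilon^2t}} .
\]
For the data $(1\pm\varepsilon,0)$, the left side is at least $\varepsilon/C$ when $t\le C^{-1}\varepsilon^{-2}$.
\end{theorem}

The linear theory of jet cells, which predicts a pattern that never decays, goes back to Prandtl \cite{Prandtl}. The nonlinear wave pattern and the appearance of shocks in it are discussed by Courant and Friedrichs \cite{CF} and by Pack \cite{Pack}. Subsonic jets lead to elliptic free boundary problems and have a global theory; see \cite{ACF,WX}. Supersonic jets into an atmosphere have been constructed near the nozzle \cite{Lai,PRS}. Global $BV$ solutions of the full Euler system next to a gas at rest were obtained by Chen, Kukreja and Yuan \cite{CKY} and by Ding and Yuan \cite{DY}. These two works have a single free boundary, so reflected waves can escape to infinity. We know of no earlier global existence or decay theorem for a non-uniform supersonic jet between two free streamlines at positive pressure.

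Initial-boundary value problems for conservation laws in $BV$ were studied in \cite{NS,Liu,Amadori}. On an interval, Coron, Ervedoza, Ghoshal, Glass and Perrollaz \cite{CEGGP} proved global existence and exponential decay for $2\times2$ systems with strictly dissipative boundary conditions. Glimm and Lax \cite{GL} proved that small periodic solutions of genuinely nonlinear $2\times2$ systems decay like $t^{-1}$; see \cite{BCM} for a front tracking approach to their theory. By reflection, this covers an isentropic gas between fixed walls, but not one with free ends. For open tubes, formal expansions show that the leading nonlinear effect is cubic; see Seymour and Mortell \cite{SM}. The decay of solutions of scalar laws with an inflection point was studied in \cite{GT,Dafermos}.

The problem has two difficulties. First, the reflection coefficient of a free streamline has modulus one. Weights in a Glimm functional therefore gain nothing, while each wave is reflected infinitely often. Second, reflection exchanges compression and expansion. The steepening acquired in one crossing of the jet is undone in the next, and the quadratic mechanism of \cite{GL} cancels. What remains is a cubic effect, whose coefficient $\kappa$ vanishes at $M_*$. At amplitude $a$ it changes the amplitude by $O(a^3)$ per crossing. This is also the size of the jump of a Riemann invariant across a shock of the other family, so a direct estimate along characteristics does not detect the decay.

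We treat the two difficulties on different scales. Within one crossing, genuine nonlinearity gives a one-sided estimate of Glimm--Lax type. It brings the total variation below a fixed constant, which need not be small. It also bounds the supremum of a Riemann invariant by the integral of its excess over any given level. We control this excess by entropies that vanish on one side of a level line, as in Serre \cite{Serre} and Perthame and Tzavaras \cite{PT}. We normalize them so that their fluxes cancel on the free streamlines. The excess then grows only at a rate bounded by the energy dissipation, whose total is finite. This yields global existence. To obtain decay, we replace the constant level by a barrier that depends on potentials of the solution. The quadratic terms cancel, and the cubic term lets the barrier descend.

Section 2 reduces the problem to a fixed strip and describes its waves and entropies. Section 3 constructs solutions over a fixed length by front tracking. Parts (i), (ii) and (iii) of Theorem \ref{thm:jet}, and the corresponding parts of Theorem \ref{thm:tube}, are proved in Sections 4, 5 and 6.

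\section{The reduced system}

\subsection{Reduction to a fixed strip}

Let $\varphi$ and $\psi$ be the potential and the stream function, so that $\nabla\varphi=(u,v)$ and $\nabla\psi=(-\rho v,\rho u)$, and let both vanish at the origin. Put
\[
\beta=\sqrt{M^2-1},\qquad \mathfrak m=\int_0^1\rho_0u_0\,dy,\qquad t=\frac{\bar\rho\,\varphi}{\bar\beta\,\mathfrak m},\qquad z=\frac{\psi}{\mathfrak m}.
\]
Then
\begin{equation}\label{eq:dZ}
dx+i\,dy=\frac{\mathfrak m\,\mathrm e^{i\theta}}{q}\Big(\frac{\bar\beta}{\bar\rho}\,dt+\frac{i}{\rho}\,dz\Big).
\end{equation}
This form is closed if and only if
\begin{equation}\label{eq:sys}
\partial_tW+\partial_zF(W)=0,\qquad W=\frac{\mathrm e^{i\theta}}{\rho q},\quad F=\frac{i\bar\beta\,\mathrm e^{i\theta}}{\bar\rho\,q},
\end{equation}
which we regard as a real $2\times2$ system. Set
\[
h=\int_q^{\bar q}\frac{\beta}{q}\,dq,\qquad \Lambda(h)=\frac{\rho\,\bar\beta}{\bar\rho\,\beta}.
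\]
Since $d(\rho q)/dq=-\rho\beta^2\neq0$, the pair $(\theta,h)$ is an analytic coordinate system near the background state. In these coordinates the quasilinear form of \eqref{eq:sys} is
\begin{equation}\label{eq:ql}
\theta_t+\Lambda(h)h_z=0,\qquad h_t+\Lambda(h)\theta_z=0 .
\end{equation}
The exit of the nozzle becomes a Lipschitz curve $\Gamma=\{t=\tau(z)\}$, determined by $U_0$, with $\tau(0)=0$ and $\tau'=O(\varepsilon)$. The conditions \eqref{eq:inflow}--\eqref{eq:free} become
\begin{equation}\label{eq:ibc}
(\theta,h)=(\theta_0,h_0)(z)\ \text{ on }\Gamma,\qquad h=0\ \text{ on }z=0,1 .
\end{equation}
We call \eqref{eq:sys}, \eqref{eq:ibc} in $\{0<z<1,\ t>\tau(z)\}$ the \emph{reduced problem}, and refer to $t$ as time.

Define the numbers $\alpha$ and $\kappa$ by
\begin{equation}\label{eq:ak}
\Lambda(h)^{-1/2}=1-\alpha h+\kappa h^2+O(h^3).
\end{equation}
Bernoulli's law gives $d\log\rho=-M^2\,d\log q$ and $d\log M=(1+\frac{\gamma-1}2M^2)\,d\log q$. Hence $\frac{d}{dh}\log\Lambda^{-1/2}=-(\gamma+1)M^4/(4\beta^3)$. Differentiating once more, we find
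\[
\alpha=\frac{(\gamma+1)\bar M^4}{4\bar\beta^3}>0,\qquad
\kappa=\frac{\alpha}{8\bar\beta^3}\Big((3\gamma-1)\bar M^4+4(3-2\gamma)\bar M^2-16\Big).
\]
Thus $\kappa=0$ exactly when $\bar M=M_*$.

System \eqref{eq:psys} also takes the form \eqref{eq:ql}--\eqref{eq:ibc}, with $W=(\mathsf v,\mathsf u)$, $\tau=0$ and
\begin{gather*}
\theta=\mathsf u,\qquad h=\frac{2(\mathsf v^{-(\gamma-1)/2}-1)}{\gamma-1},\qquad \Lambda=\mathsf v^{-(\gamma+1)/2},\\
\alpha=\frac{\gamma+1}4,\qquad\kappa=\frac{(\gamma+1)(3\gamma-1)}{32}>0 .
\end{gather*}
From now on we treat the two systems together. Their weak solutions and their shocks are invariant under the \emph{shift} $\theta\mapsto\theta+\text{const}$ and under the \emph{mirror symmetry} $(z,\theta,h)\mapsto(1-z,-\theta,h)$. Unless we say otherwise, $C$ and $O(\cdot)$ depend only on the system, while $C_K$ may also depend on $K$. All states are close to $(\theta,h)=0$.

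\subsection{Elementary waves and local interaction estimates}

The Riemann invariants of \eqref{eq:ql} are $w^\pm=\theta\pm h$. They travel with the speeds
\[
\pm\Lambda=\pm\big(1+\alpha(w^+-w^-)+O(|w|^2)\big),\qquad |w|=\max\{|w^+|,|w^-|\}.
\]
Both families are genuinely nonlinear. The mirror symmetry exchanges them and sends $w^\pm$ to $-w^\mp$. We write $\TV w=\TV w^++\TV w^-$.

The \emph{strength} $\sigma$ of a $\pm$wave is the jump of $w^\pm$ from left to right. The wave is a rarefaction if $\sigma>0$ and a Lax shock if $\sigma<0$. If $w$ is the left state, the other invariant jumps by an amount $\phi^\pm(\sigma,w)$. Shock and rarefaction curves have second order contact \cite[Chapter 5]{Bressan}, so
\begin{equation}\label{eq:cubic}
\phi^\pm(\sigma,w)=\min\{\sigma,0\}^3f^\pm(\sigma,w)\qquad\text{with }f^\pm\text{ smooth}.
\end{equation}

\begin{definition}
An entropy solution of the reduced problem is a weak solution of \eqref{eq:sys} that is $BV$ on bounded sets, has the traces \eqref{eq:ibc}, and has a Lax shock at almost every jump point.
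\end{definition}

By \eqref{eq:cubic}, the map from the two strengths to the total jump of $w$ is a small Lipschitz perturbation of the identity. Hence Riemann problems are uniquely solvable. Riemann problems at $z=0$ or $z=1$ are uniquely solvable by one wave that enters the strip. In both cases, if the data satisfy $|w|\le a$, then the solution satisfies $|w|\le a+Ca^3$.

When two waves meet, let $\sigma^\pm_{\rm in}$ be the sum of the incoming strengths of the $\pm$family, and let $\sigma^\pm_{\rm out}$ be the outgoing strength. The \emph{defect} of the interaction is $e=\sum_\pm|\sigma_{\rm out}^\pm-\sigma_{\rm in}^\pm|$. The defect of a reflection at the boundary is $e=|\sigma_{\rm out}+\sigma_{\rm in}|$.

\begin{lemma}\label{lem:inter}
{\rm(i)} If waves $\sigma,\sigma'$ of different families meet, then $e\le C|\sigma\sigma'|(\sigma^2+\sigma'^2)$.

\noindent{\rm(ii)} If they belong to the same family, then $e\le C|\sigma\sigma'|(|\sigma|+|\sigma'|)$.

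\noindent{\rm(iii)} At a reflection, $e\le C|\sigma_{\rm in}|^3$. If it occurs at $z=0$, the boundary value of $w^+=w^-$ changes by $-\sigma_{\rm out}+O(|\sigma_{\rm in}|^3)$.
\end{lemma}

\begin{proof}
In (i) and (ii), $e$ is at most $C$ times the distance between the actual right state and the state reached from the left one by the waves $\sigma^-_{\rm in}$ and $\sigma^+_{\rm in}$, in this order. In (i) the two differ only through the base points of $\phi^\pm$, which gives $O(|\sigma|^3|\sigma'|+|\sigma'|^3|\sigma|)$. In (ii) they differ by
\[
\phi(\sigma+\sigma',w)-\phi(\sigma,w)-\phi(\sigma',w)+O(|\sigma||\sigma'|^3),
\]
and we use $|\partial_\sigma^2\phi|\le C|\sigma|$. For (iii), let $b$ and $b'$ be the values at $z=0$ before and after the reflection. Computing the right state in two ways gives $b+\phi^-=b'+\sigma_{\rm out}$ and $b+\sigma_{\rm in}=b'+\phi^+$. Both claims follow. The case $z=1$ is symmetric.
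\end{proof}

\subsection{Entropy pairs adapted to the boundary}

By \eqref{eq:ql}, a pair of functions $(\eta,\zeta)$ of $(\theta,h)$ is an entropy pair if and only if
\begin{equation}\label{eq:ent}
\zeta_\theta=\Lambda\eta_h,\qquad\zeta_h=\Lambda\eta_\theta .
\end{equation}
Put $P(h)=\int_0^h\Lambda$ and $V(h)=-\int_0^h\Lambda^{-1}$. Three examples are
\begin{equation}\label{eq:three}
(\theta,P),\qquad(V,-\theta),\qquad(\eta_*,\zeta_*)=\Big(\frac{\theta^2}2+\int_0^h\frac P\Lambda,\ \theta P\Big).
\end{equation}
The \emph{production} of a pair at a Rankine--Hugoniot discontinuity of speed $s$ is $\Pi=[\zeta]-s[\eta]$. Jumps are taken from left to right.

\begin{lemma}\label{lem:prod}
Let $(\eta,\zeta)$ be a $C^{1,1}$ entropy pair. Suppose that $D_W^2\eta\ge-L\,\mathrm{Id}$, with $L\ge0$, on a convex neighborhood of the Hugoniot arc of a shock of strength $\sigma<0$. Then $\Pi\le CL|\sigma|^3$. In particular, $\Pi=O(|\sigma|^3)$ for each smooth pair. For the pair $(\eta_*,\zeta_*)$ and either sign of $\sigma$, one has $C^{-1}\le\Pi/\sigma^3\le C$.
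\end{lemma}

\begin{proof}
We use Lax's computation \cite{Lax}. Along the Hugoniot curve $W(\sigma)$ through the left state $W_l$, one has $(DF-s)W'=s'(W-W_l)$. Therefore
\[
\frac{d\Pi}{d\sigma}=s'(\sigma)\big(\eta(W_l)-\eta(W)-D\eta(W)(W_l-W)\big).
\]
Here $s'$ is close to $\alpha/2>0$, and $|W-W_l|$ is comparable to $|\sigma|$. We integrate from $0$ to $\sigma$. For the last claim, note that $\eta_*$ has a nondegenerate minimum at the background state, and so is uniformly convex in $W$ near it.
\end{proof}

\begin{lemma}\label{lem:NQ}
Near the origin there are analytic entropy pairs $(N^\pm,Q^\pm)$ such that
\begin{equation}\label{eq:NQbc}
Q^\pm=\pm\Lambda N^\pm\ \text{ on }\{w^\pm=0\},\qquad Q^\pm=\pm1\ \text{ on }\{h=0\},
\end{equation}
and
\begin{equation}\label{eq:NQ}
\begin{aligned}
N^\pm&=1\pm\alpha\theta+\tfrac\kappa2(\theta^2+h^2)+O(|w|^3),\\
Q^\pm&=\pm(1+\alpha h+\alpha^2h^2)+\kappa\theta h+O(|w|^3).
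\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find $(N,Q)=(N^+,Q^+)$, and then to set $N^-=N(-\theta,h)$ and $Q^-=-Q(-\theta,h)$. In this proof write $(r,s)=(w^+,w^-)$ and
\[
X=\frac{Q+\Lambda N}{2\sqrt\Lambda},\qquad Y=\frac{Q-\Lambda N}{2\sqrt\Lambda},\qquad\nu=\frac{\Lambda'}{4\Lambda}.
\]
Then \eqref{eq:ent} reads $X_s=\nu Y$, $Y_r=-\nu X$. The conditions \eqref{eq:NQbc} say that $Y=0$ on $r=0$ and $X+Y=1$ on $r=s$. Equivalently,
\[
Y(r,s)=-\int_0^r(\nu X)(r',s)\,dr',\qquad X(r,s)=1-Y(r,r)+\int_r^s(\nu Y)(r,s')\,ds'.
\]
Substituting the first equation into the second gives a contraction for $X$ on the bounded holomorphic functions in a small polydisc. Its fixed point is real for real arguments.

On $h=0$ we have $N_h=Q_\theta=0$. Also $(\Lambda N_h)_h=\Lambda N_{\theta\theta}$. Hence $N=1+n_1\theta+\frac{n_2}2(\theta^2+h^2)+O(|w|^3)$ for some $n_1,n_2$. On $r=0$ we have $Y=0$ and $X=1$, so $N(-h,h)=\Lambda(h)^{-1/2}$. By \eqref{eq:ak}, $n_1=\alpha$ and $n_2=\kappa$. The expansion of $Q$ follows from $Q=1+\int_0^h\Lambda N_\theta\,dh$.
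\end{proof}

For a Lipschitz function $f$, define
\begin{equation}\label{eq:etaf}
\big(\eta^\pm[f],\zeta^\pm[f]\big)(\theta,h)=\int_0^{\theta\pm h}f(\xi)\,(N^\pm,Q^\pm)(\theta-\xi,h)\,d\xi .
\end{equation}
These are entropy pairs, because the terms coming from the upper limit satisfy \eqref{eq:ent} by the first condition in \eqref{eq:NQbc}. The second condition gives
\begin{equation}\label{eq:cancel}
\zeta^+[f]+\zeta^-[f]=0\qquad\text{on }\{h=0\}.
\end{equation}
Let $(H^\pm,G^\pm)$ be the pair \eqref{eq:etaf} with $f(\xi)=\xi_+=\max\{\xi,0\}$. The substitution $\xi\mapsto\theta-\xi$ shows that
\begin{equation}\label{eq:Htheta}
(H^\pm_\theta,G^\pm_\theta)=\int_0^{(w^\pm)_+}(N^\pm,Q^\pm)(\theta-\xi,h)\,d\xi .
\end{equation}
Moreover $H^\pm=n^\pm\,(w^\pm)_+^2$, where $n^\pm$ is analytic and $n^\pm(0)=\frac12$. Thus $D^2_WH^\pm$ is a nonnegative matrix plus $O(|w|)$. By Lemma \ref{lem:prod}, at a shock of either family whose states satisfy $|w|\le a$, the pair $(H^\pm,G^\pm)$ has production
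\begin{equation}\label{eq:Hprod}
\Pi\le Ca|\sigma|^3 .
\end{equation}

\section{Construction of the approximate solutions}

In this section we solve the reduced problem up to the time $t=8$. We assume that
\begin{equation}\label{eq:data}
|\tau|,\,|\tau'|\le\tfrac12,\qquad\TV w_0\le K,\qquad\|w_0\|_{L^\infty}\le a,
\end{equation}
where $a>0$ is small in terms of $K$.

\subsection{The front tracking scheme}

We use the scheme for $2\times2$ systems without non-physical fronts \cite{DiPerna,CEGGP}. Let $0<\delta\le a$. Choose piecewise constant data $w_0^\delta$ that satisfy \eqref{eq:data} and converge to $w_0$ in $L^1$ as $\delta\to0$. We solve the Riemann problems at their jumps and at the two ends of $\Gamma$. We solve a new Riemann problem at each \emph{interaction}, that is, whenever two fronts meet or a front reaches the boundary.

A rarefaction that issues from $\Gamma$, from the boundary, or from an interaction with no incoming front of its own family is split into a \emph{fan} of fronts of strength at most $\delta$. Any other rarefaction remains a single front. Every front moves with a speed strictly between the characteristic speeds of its two states. For a shock, this speed is also within $\delta$ of the Rankine--Hugoniot speed. In particular, two rarefaction fronts of one family never meet. The remaining freedom lets us assume that interactions occur one at a time, that each involves two fronts or one front and the boundary, and that none occurs at $t=8$.

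We denote the approximate solution by $w^\delta$, or simply by $w$. Let $\mathcal D$ be the sum of the defects. Until Lemma \ref{lem:close} we work up to a time $T\le8$ before which there are finitely many interactions, and we suppose that
\begin{equation}\label{eq:boot}
|w|\le3a,\qquad\mathcal D\le1 .
\end{equation}

\begin{lemma}\label{lem:strength}
Under \eqref{eq:boot} the following hold.

\noindent{\rm(i)} The fronts that meet a horizontal line, a vertical line or a time translate of $\Gamma$ have total absolute strength at most $C_K$. So do the $\mp$fronts that meet a curve with $\pm dz/dt\ge0$.

\noindent{\rm(ii)} $\mathcal D\le C_Ka^2$.

\noindent{\rm(iii)} Every rarefaction front has strength at most $2\delta$.
\end{lemma}

\begin{proof}
We decompose the absolute strengths into finitely many weighted \emph{strands}. A strand is a polygonal line that follows fronts and changes family only at the boundary. At an interior interaction, and for each family, we continue as much of the incoming weight as the outgoing wave can carry. The rest ends there, and any shortfall is supplied by new strands. We do the same at reflections. The new weight is at most the defect, so the total weight $S$ of all strands satisfies $S\le C(K+a)+\mathcal D\le C_K$.

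All speeds are close to $\pm1$. Hence a strand has a bounded number of legs between reflections. Each leg of the relevant family meets a curve in (i) at most once. This proves (i).

For (ii), let $\Delta$ be the change, at one interaction, of the sum of $|\sigma|^3$ over the shocks involved. There are four cases.

\textbf{Case 3.1.} \emph{Fronts of different families.} By Lemma \ref{lem:inter}, $e+|\Delta|\le Ca^2|\sigma\sigma'|$. Two legs of different families meet at most once, so $\sum|\sigma\sigma'|\le CS^2$.

\textbf{Case 3.2.} \emph{A shock and a rarefaction of one family.} Here $e+|\Delta|\le Ca^2\min\{|\sigma|,|\sigma'|\}$. Strands of weight at least $\min\{|\sigma|,|\sigma'|\}$ end at the interaction, so these minima add up to at most $S$.

\textbf{Case 3.3.} \emph{A reflection.} Here $e+|\Delta|\le Ca^2|\sigma_{\rm in}|$, and $\sum|\sigma_{\rm in}|\le CS$.

\textbf{Case 3.4.} \emph{Two shocks of one family.} Here
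\[
\Delta\ge3|\sigma\sigma'|(|\sigma|+|\sigma'|)-Ca^2e\ge e/C .
\]

The sum of all the $\Delta$ telescopes, and it is at most $Ca^2S$. The four cases therefore give $\mathcal D\le Ca^2(S+S^2)$.

Finally, a shock remains a shock in Cases 3.1 and 3.4, so every rarefaction front starts in a fan. Its strength does not increase in Case 3.2. In Case 3.1 it is multiplied by at most $1+Ca^2|\sigma'|$. By (i), it never exceeds $\delta\exp(C_Ka^2)\le2\delta$.
\end{proof}

\subsection{Backward paths}

A \emph{$+$path} is a polygonal line with the following three properties. It does not run along a front. Its speed is $dz/dt=\Lambda(h)+O(\delta)$. It meets neither a $+$front nor an interaction point, except possibly at the center of a $+$fan. The \emph{$-$paths} are defined by mirror symmetry.

\begin{lemma}\label{lem:path}
Under \eqref{eq:boot} the following hold.

\noindent{\rm(i)} From each point that is not on a front, a $+$path can be drawn backward until it reaches $z=0$ or $\Gamma$. Finitely many such paths can be chosen so that they do not cross. Along each of them, $w^+$ varies by at most $C_Ka^2$.

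\noindent{\rm(ii)} Let $\chi_0,\dots,\chi_n$ be such paths, ordered from left to right, which reach $z=0$ at times $t\ge1$. Let $s_j$ be the sum of the strengths of the fronts that leave $z=0$ between $\chi_{j-1}$ and $\chi_j$. Suppose that a horizontal or vertical segment without interaction points meets the paths at points $P_0,\dots,P_n$ that are not on fronts. Then
\begin{equation}\label{eq:transport}
\sum_{j=1}^n\big|w^+(P_j)-w^+(P_{j-1})-s_j\big|\le C_Ka^2,
\end{equation}
with $C_K$ independent of $n$.
\end{lemma}

\begin{proof}
Between consecutive interaction times the fronts divide the domain into cells of constant state. Consider a cell with characteristic speed $\Lambda$. If its left side is a $+$front, the speed of that front satisfies $s_l\ge\Lambda-C\delta$. If its right side is a $+$front, then $s_r\le\Lambda+C\delta$. For shocks these are the Lax inequalities, and for rarefactions they follow from Lemma \ref{lem:strength}(iii).

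Suppose that both sides are $+$fronts and that $s_l<s_r$. Then we move backward toward the intersection of their supporting lines, and we can meet them only at the center of a fan. In every other case there is a speed within $C\delta$ of $\Lambda$ for which the backward distance to the sides that are $+$fronts does not decrease. We cross $-$fronts as they come, and increase the speed slightly when this is needed to miss an interaction point. From the center of an interior $+$fan we continue to the left of the two incoming $-$fronts. If a path meets one drawn earlier, it follows that one.

Along a path, $w^+$ changes by $O(|\sigma|^3)$ at a $-$front of strength $\sigma$. At the center of an interior fan there is a further change, which is at most the defect there. Lemma \ref{lem:strength} now gives (i).

No $+$front crosses a path. Hence the sum of the $+$strengths between $P_{j-1}$ and $P_j$ differs from $s_j$ only through two contributions. One comes from the interactions between the two paths. The other comes from fronts that enter this region from an interior fan centered on one of the paths. Summed over $j$, these contributions are at most $\mathcal D$. The $-$fronts on the segment change $w^+$ by at most $C\sum|\sigma|^3\le C_Ka^2$ in all. This proves \eqref{eq:transport}.
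\end{proof}

\begin{lemma}\label{lem:close}
The approximate solution exists up to $t=8$, has finitely many interactions, and satisfies $|w|\le a+C_Ka^2$ and $\mathcal D\le C_Ka^2$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:boot}, and follow a $+$path backward to $z=0$. If its foot is not the center of a fan, then $w^+=w^-$ there. Otherwise, by Lemma \ref{lem:inter}(iii), its value of $w^+$ lies between the boundary values just before and just after the foot, up to $Ca^3$. In both cases we can continue with a $-$path from an arbitrarily close boundary point, losing at most $Ca^3$ in the value carried. We do the same at $z=1$. Thus, if $m$ is the value of $w^+$ or $w^-$ at some point, then
\begin{equation}\label{eq:chain}
\begin{gathered}
\text{there is a backward chain of alternating paths from that point to $\Gamma$,}\\
\text{with $w^\pm\ge m-C_Ka^2$ on each $\pm$path of the chain.}
\end{gathered}
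\end{equation}
It follows that $m\le a+C_Ka^2$, and the mirror symmetry gives the lower bound. One more interaction increases $\sup|w|$ and $\mathcal D$ by at most $Ca^3$. So \eqref{eq:boot} and the improved bounds persist by induction.

It remains to exclude a first accumulation time $t^*\le8$ of interactions; compare \cite{AG}. After the start, a fan with more than one front requires a defect or a reflected strength larger than $\delta$. By Lemma \ref{lem:strength} this happens finitely often. Shortly before $t^*$ the number of fronts is therefore nonincreasing, and so eventually constant. From then on, each interior interaction produces one $-$front on the left and one $+$front on the right.

Denote the positions of the fronts by $z_1\le\dots\le z_n$, and put $z_0=0$ and $z_{n+1}=1$. Take a maximal run of indices $i,\dots,j$, with $i<j$, in which all neighbors meet infinitely often. Then $z_j-z_i\to0$ as $t\to t^*$. By maximality, $z_i$ is either the left boundary or eventually a $-$front. Likewise, $z_j$ is either the right boundary or eventually a $+$front. So $z_j-z_i$ is eventually positive and nondecreasing, which is a contradiction.
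\end{proof}

\subsection{A one-sided estimate}

The essential point of the next lemma is that the constant $4/\alpha$ does not depend on $K$.

\begin{lemma}\label{lem:ole}
Let $\frac12<z\le1$ and $8\ge t_0>\dots>t_n\ge3$, where no point $(t_j,z)$ is on a front. Then
\begin{equation}\label{eq:ole}
\sum_{j=1}^n\big(w^+(t_j,z)-w^+(t_{j-1},z)\big)_+\le\frac4\alpha(t_0-t_n)+C_K\big(a\min\{1,na\}+n\delta\big).
\end{equation}
\end{lemma}

\begin{proof}
By decreasing $z$ slightly, we may assume that the vertical line through $z$ contains no interaction point. Draw noncrossing $+$paths $\chi_j$ backward from $(t_j,z)$. They reach $z=0$ after the time $1$. Let $w_j(z')$ be the state on $\chi_j$ at the abscissa $z'$.

By \eqref{eq:ql}, a linear combination of the two conservation laws has, up to additive constants, the density $n_0=w^-+O(|w|^2)$ and the flux $f_0=-w^-+O(|w|^2)$. Consider the form
\[
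\varpi=dt-dz-\tfrac\alpha2(n_0\,dz-f_0\,dt).
\]
A front of strength $\sigma$ violates the Rankine--Hugoniot condition by $O(\delta|\sigma|)$. Hence the integral of $\varpi$ around the region between $\chi_{j-1}$ and $\chi_j$ is at most $C_K\delta$ in absolute value. On vertical lines, $\varpi$ is $dt$ times a factor in $[0,2]$. On a $+$path, $dt/dz=1/\Lambda+O(\delta)$, and so
\[
\varpi=\big(-\alpha w^++R(w)+O(\delta)\big)\,dz,
\]
where $R$ is a fixed smooth function that vanishes to second order at $0$. Dropping the side on $z=0$, which has a favorable sign, we obtain
\[
\alpha\int_0^z(w_j^+-w_{j-1}^+)\,dz'\le2(t_{j-1}-t_j)+Ca\int_0^z|w_j-w_{j-1}|\,dz'+C_K\delta .
\]
Sum this over those $j$ that contribute to \eqref{eq:ole}. By Lemmas \ref{lem:strength}(i) and \ref{lem:close},
\[
\sum_j|w_j(z')-w_{j-1}(z')|\le C_K\min\{1,na\}.
\]
By \eqref{eq:transport}, used at $z'$ and at $z$, we may replace $z'$ by $z$ in the integrands on the left, with a total error $C_Ka^2$. Dividing by $\alpha z\ge\alpha/2$ gives \eqref{eq:ole}.
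\end{proof}

\subsection{Passage to the limit}

\begin{proposition}\label{prop:block}
Put $K_0=32/\alpha+1$. For each $K$ there is $a_K>0$ such that, under \eqref{eq:data} with $a\le a_K$, the reduced problem has an entropy solution up to $t=8$ with the following properties.

\noindent{\rm(i)} One has $|w|\le a+C_Ka^2$, and the measure $Dw$ has mass at most $C_K$. For $t\ge\max\tau$, one has $\TV w(t)\le C_K$, and $t\mapsto w(t)$ is Lipschitz in $L^1$.

\noindent{\rm(ii)} $\TV w(8)\le K_0$.

\noindent{\rm(iii)} For every constant $k\ge0$,
\[
\|w(8)\|_{L^\infty}\le k+C_Ka^2+C\sup_{1\le t\le8}\Big(\sum_\pm\int_0^1(|w^\pm|-k)_+^2\,dz\Big)^{1/3}.
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:strength} and \ref{lem:close}, the functions $w^\delta$ satisfy (i) uniformly in $\delta$. By Helly's theorem, a subsequence converges in $L^1$, and pointwise on $t=8$, to a function $w$ that satisfies (i). Lemma \ref{lem:strength}(i) also bounds by $C_Ks$ the $L^1$ distance between the values of $w^\delta$ on $\Gamma$, or on a lateral boundary, and its values on the translate of that curve by $s$. Hence $w$ has the traces \eqref{eq:ibc}.

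A front contributes $O(\delta|\sigma|)$ to the error in \eqref{eq:sys}, and at most $C\delta|\sigma|$ to the production of $\eta_*$. So $w$ is a weak solution with $\partial_t\eta_*+\partial_z\zeta_*\le0$. By the last claim of Lemma \ref{lem:prod}, almost all of its jumps are Lax shocks.

To prove (ii), fix points $z_0<\dots<z_n$ in $(0,1)$. Move them slightly, if necessary, off the fronts of $w^\delta(8)$, and draw backward $+$paths from $(8,z_j)$. Every path takes a time between $0.9$ and $1.1$ to cross the whole strip. By \eqref{eq:transport},
\[
\sum_j|w^{\delta,+}(8,z_j)-w^{\delta,+}(8,z_{j-1})|\le\sum_j|s_j|+C_Ka^2 .
\]
The $s_j$ are sums over consecutive groups of the fronts that leave $z=0$. If a cut that delimits a group falls inside a fan, we add cuts at both ends of that fan. This does not decrease $\sum|s_j|$. We then remove the cuts inside fans. This does not change the sum, since all strengths in a fan are positive. There remain at most $2n+2$ cuts, and they correspond to times $t_i\in[6,8]$ at which no reflection occurs. By Lemma \ref{lem:inter}(iii),
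\[
\sum_j|s_j|\le\sum_i|w^{\delta,-}(t_i,0)-w^{\delta,-}(t_{i-1},0)|+C_Ka^2 .
\]
The mirror image of \eqref{eq:ole} with $z=1$ bounds the sum of the increments of one sign by $8/\alpha+C_K(a+n\delta)$. The sum of those of the other sign exceeds this by at most $4a$ in absolute value. Let $\delta\to0$, and then take the supremum over partitions. We get $\TV w^+(8)\le16/\alpha+C_Ka$. The same holds for $w^-$, which proves (ii).

To prove (iii), let $m$ be a value of $w^{\delta,+}$ or $w^{\delta,-}$ on $t=8$, and take the chain \eqref{eq:chain}. Its second or third complete crossing is a $+$path $t=t(z)$, and this path lies in $3\le t\le7.5$. Apply \eqref{eq:ole} with $n=1$. For almost all $(t,z)$ with $\frac12<z<1$ and $0<t-t(z)<\frac12$, it gives
\[
w^{\delta,+}(t,z)\ge m-C_K(a^2+\delta)-\frac4\alpha\big(t-t(z)\big).
\]
Since $m-k\le2a$ is small, it follows that
\[
\int_3^8\!\!\int_0^1(w^{\delta,+}-k)_+^2\,dz\,dt\ge\frac\alpha{24}\big(m-k-C_K(a^2+\delta)\big)_+^3 .
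\]
Letting $\delta\to0$ gives the upper bound for $w^\pm(8)$. The mirror symmetry gives the lower bound.
\end{proof}

\section{Global existence of entropy solutions}

\subsection{Continuation and energy dissipation}

From now on $t_n=8n$. Proposition \ref{prop:block} solves the reduced problem up to $t_1$, with $|w|\le C\varepsilon$ and $\TV w(t_1)\le K_0$. For $t\ge t_1$ we measure the solution from its mean direction:
\[
\Theta(t)=\int_0^1\theta\,dz,\qquad\vartheta=\theta-\Theta,\qquad r^\pm=\vartheta\pm h,\qquad a_n=\|r(t_n)\|,
\]
where $\|r\|=\max_\pm\|r^\pm\|_{L^\infty(0,1)}$. As long as $a_n\le a_{K_0}$, we continue the solution to $[t_n,t_{n+1}]$ by applying Proposition \ref{prop:block}, with $K=K_0$, to the data shifted by $\Theta(t_n)$. If $a_n=0$, we continue it by a constant. Part (ii) of the proposition restores the bound $K_0$ at each step. So the only remaining task is to keep $a_n$ small.

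Let $D(t)$ be the sum of $|\sigma|^3$ over the shocks present at the time $t$. The total variation is bounded, so
\begin{equation}\label{eq:Dsmall}
D(t)\le C\|r(t)\|^2 .
\end{equation}

\begin{lemma}\label{lem:bal}
Let $(\eta,\zeta)$ be a $C^{1,1}$ entropy pair. Let $\omega(t,z)$ and $k(t,z)$ be Lipschitz, with $\theta-k$ small. Evaluate the pair and its derivatives at $(\theta-k,h)$. Then $\int_0^1\omega\eta\,dz$ is Lipschitz in $t$, and for almost every $t$,
\begin{equation}\label{eq:bal}
\begin{aligned}
\frac d{dt}\int_0^1\omega\eta\,dz={}&\int_0^1\big(\eta\,\omega_t+\zeta\,\omega_z-\omega(\eta_\theta k_t+\zeta_\theta k_z)\big)\,dz\\
&-\big[\omega\zeta\big]_{z=0}^{z=1}+\sum_{\rm shocks}\omega\,\Pi .
\end{aligned}
\end{equation}
Here $\Pi$ is the production at the shock shifted by $k$. The same holds on $(0,z)$ for almost every $z$.
\end{lemma}

\begin{proof}
We use Vol'pert's chain rule \cite[Theorem 3.96]{AFP}. It states that, for a $C^1$ function of a bounded $BV$ map, the diffuse part of the derivative obeys the classical chain rule, and the jump part is given by the jump of the composition. Apply it to the map $(W,k,\omega)$. The terms that contain the diffuse part of $DW$ cancel by \eqref{eq:sys} and \eqref{eq:ent}, since \eqref{eq:ent} is invariant under shifts. The jump part gives the last sum. Integration in $z$ yields \eqref{eq:bal}.
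\end{proof}

Put $E(t)=\int_0^1\eta_*(\vartheta,h)\,dz$. Apply \eqref{eq:bal} to the first pair in \eqref{eq:three}, and then to the third with $k=\Theta$. Their fluxes vanish on the boundary, and $\int_0^1\vartheta\,dz=0$. Lemma \ref{lem:prod} therefore gives
\begin{equation}\label{eq:energy}
|\Theta'|\le CD,\qquad E'\le-D/C,\qquad0\le E\le C\|r\|^2 .
\end{equation}
In particular, $\Theta$ varies by at most $Ca_n^2$ on $[t_n,t_{n+1}]$. Parts (i) and (iii) of Proposition \ref{prop:block} then imply, for every constant $k\ge0$,
\begin{gather}
\|r(t)\|\le a_n+Ca_n^2\qquad(t_n\le t\le t_{n+1}),\label{eq:step1}\\
a_{n+1}\le k+Ca_n^2+C\sup_{t_n\le t\le t_{n+1}}\Big(\sum_\pm\int_0^1(|r^\pm|-k)_+^2\,dz\Big)^{1/3}.\label{eq:step2}
\end{gather}

\subsection{Uniform bound on the amplitude}

\begin{proposition}\label{prop:global}
For small $\varepsilon$ the solution of the reduced problem is global. For every $m\ge1$,
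\begin{equation}\label{eq:unif}
\sup_{t\ge t_m}\|r(t)\|\le Ca_m,\qquad\int_{t_m}^\infty D\,dt\le Ca_m^2 .
\end{equation}
Moreover, $\Theta(t)$ has a limit $\theta_\infty$, and $|\Theta(t)-\theta_\infty|\le C\|r(t)\|^2$.
\end{proposition}

\begin{proof}
Let $L\ge1$, and suppose that $a_j\le La_m\le a_{K_0}$ for $m\le j\le n$. The solution then exists up to $t_{n+1}$, and \eqref{eq:energy} gives $\int_{t_m}^{t_{n+1}}D\,dt\le Ca_m^2$. Consider
\[
I(t)=\sum_\pm\int_0^1H^\pm(\vartheta-a_m,h)\,dz,\qquad I(t_m)=0 .
\]
Apply \eqref{eq:bal} with $\omega=1$ and $k=\Theta+a_m$. The boundary terms cancel by \eqref{eq:cancel}. By \eqref{eq:Htheta}, \eqref{eq:Hprod} and \eqref{eq:energy}, $I'\le CLa_mD$. Together with the mirror symmetry, this gives
\[
\sum_\pm\int_0^1(|r^\pm|-a_m)_+^2\,dz\le CLa_m^3\qquad(t_m\le t\le t_{n+1}).
\]
By \eqref{eq:step2}, $a_{n+1}\le(1+CL^2a_m+CL^{1/3})a_m$. We fix $L$ so large that $2+CL^{1/3}\le L$. Then $a_{n+1}\le La_m$ whenever $a_m$ is small.

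Induction with $m=1$ shows that the solution is global and that $a_n\le La_1\le C\varepsilon$ for all $n$. The argument therefore applies to every $m$, and \eqref{eq:unif} follows. The last claim follows from $\int_t^\infty|\Theta'|\le CE(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jet}{\rm(i)} and of existence in Theorem \ref{thm:tube}]
By Propositions \ref{prop:block} and \ref{prop:global}, the reduced problem has a global entropy solution with $|w|\le C\varepsilon$. Its variation is bounded uniformly over the intervals $[t_n,t_{n+1}]$. For \eqref{eq:psys} there is nothing more to prove.

For the jet, the form \eqref{eq:dZ} is closed. It is thus the differential of a Lipschitz map $(t,z)\mapsto(x,y)$ that fixes the origin. Along $\Gamma$ this map parametrizes the exit of the nozzle, by the definition of $\Gamma$ and of the data. In the variables $(t-\tau(z),z)$ its domain is a convex half-strip, and its gradient is within $C\varepsilon$ of $\operatorname{diag}(\bar\beta,1)$. So the map is bi-Lipschitz.

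The lines $z=0,1$ are sent to graphs $y=g_\mp(x)$ of slope $\tan\theta$, on which $q=\bar q$. The image of the strip is the region $\Omega$ between them. Inverting \eqref{eq:dZ} shows that $\varphi$ and $\psi$ are Lipschitz in $\Omega$, with gradients $(u,v)$ and $(-\rho v,\rho u)$. This gives \eqref{eq:pot}. Across a Lax shock of either family, $h$ increases with $t$ at fixed $z$, so the density increases along the flow. Finally, \eqref{eq:main1} follows from the bounds in the strip and the bound on the gradient of the map. We also note that $1+x$ and $1+t$ are comparable.
\end{proof}

\section{Decay of the entropy solutions}

\subsection{Potentials and their transport}

In Sections 5 and 6, entropy pairs are evaluated at $(\vartheta,h)$ unless another argument is shown. For a smooth pair, the term containing $\Theta'$ and the sum over shocks in \eqref{eq:bal} are both $O(D)$.

Let $(A^\pm,B^\pm)=(\eta^\pm[1],\zeta^\pm[1])$, and define
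\begin{equation}\label{eq:Psi}
\begin{aligned}
A_0(t)&=\frac12\int_0^1(A^++A^-)\,dz,\\
\Psi^\pm(t,z)&=\int_0^1(1-z')V\,dz'\pm\int_0^z(A^\pm-A_0)\,dz' .
\end{aligned}
\end{equation}
For small $\xi$, put $N_\xi^\pm=N^\pm(\vartheta-\xi,h)$, $Q^\pm_\xi=Q^\pm(\vartheta-\xi,h)$ and
\[
L_\xi^\pm=N_\xi^\pm\,\partial_t+Q_\xi^\pm\,\partial_z .
\]

\begin{lemma}\label{lem:Psi}
The functions $\Psi^\pm$ are Lipschitz, and $\Psi^+=\Psi^-$ on $z=0,1$. If $\|r(t)\|\le2a$ and $|\xi|\le2a$, with $a$ small, then $\Psi^\pm=O(a)$ and
\begin{equation}\label{eq:A0}
|A_0|\le\tfrac16|\kappa|\,\|r\|^3+Ca^4 .
\end{equation}
Moreover, almost everywhere,
\begin{align}
L^\pm_\xi\Psi^\mp&=-2r^\mp+O(a^2),\label{eq:Lcross}\\
L^\pm_\xi\Psi^\pm&=(\alpha Q^\pm_\xi+\kappa r^\mp)\Big(\xi r^\pm-\frac{(r^\pm)^2}2\Big)
-\kappa\Big(\frac{\xi^2r^\pm}2-\frac{(r^\pm)^3}6\Big)\notag\\
&\qquad-A_0+O(a^4+D).\label{eq:Lself}
\end{align}
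\end{lemma}

\begin{proof}
The equality on the boundary follows from the definition of $A_0$. Integrating \eqref{eq:NQ} gives
\[
A^\pm=r^\pm\pm\frac\alpha2r^+r^-+\kappa\Big(\frac{\vartheta^3\pm h^3}6+\frac{h^2r^\pm}2\Big)+O(a^4).
\]
Hence $A^++A^-=2\vartheta+\frac\kappa6\big((r^+)^3+(r^-)^3\big)+O(a^4)$. Since $\vartheta$ has mean zero, \eqref{eq:A0} follows.

We now use Lemma \ref{lem:bal} three times. By \eqref{eq:cancel}, $A_0'=O(D)$. The pair $(V,-\vartheta)$ gives
\[
\frac d{dt}\int_0^1(1-z')V\,dz'=-\vartheta(t,0)+O(D).
\]
Since $B^\pm=\pm\vartheta$ on the boundary, $\partial_t\int_0^zA^\pm\,dz'=-B^\pm\pm\vartheta(t,0)+O(D)$. Therefore
\begin{equation}\label{eq:dPsi}
\Psi^\pm_t=\mp B^\pm+O(D),\qquad\Psi^\pm_z=\pm(A^\pm-A_0).
\end{equation}
We have $A^\pm=r^\pm+O(a^2)$ and $B^\pm=\pm r^\pm+O(a^2)$. With \eqref{eq:Dsmall}, this yields \eqref{eq:Lcross}.

For \eqref{eq:Lself}, we omit the superscript $\pm$ on $N$, $Q$ and $r$. By \eqref{eq:dPsi},
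\[
L^\pm_\xi\Psi^\pm=\pm\int_0^r\big(Q_\xi(N_{\xi'}-N_\xi)-N_\xi(Q_{\xi'}-Q_\xi)\big)\,d\xi'-A_0+O(a^4+D).
\]
The analytic expansions \eqref{eq:NQ} give
\begin{align*}
N_{\xi'}-N_\xi&=(\xi-\xi')\Big(\pm\alpha+\kappa\Big(\vartheta-\frac{\xi+\xi'}2\Big)+O(a^2)\Big),\\
Q_{\xi'}-Q_\xi&=(\xi-\xi')\big(\kappa h+O(a^2)\big).
\end{align*}
Since $\vartheta\mp h=r^\mp$, the integrand multiplied by $\pm1$ equals
\[
(\xi-\xi')\Big(\alpha Q_\xi+\kappa r^\mp-\kappa\,\frac{\xi+\xi'}2+O(a^2)\Big).
\]
Integration in $\xi'$ gives \eqref{eq:Lself}.
\end{proof}

\subsection{The barrier estimate}

The next lemma rests on the following feature of \eqref{eq:Lself}. When $\xi=r^\pm=\|r\|=a$, the second term equals $-\kappa a^3/3$, which by \eqref{eq:A0} dominates $A_0$. The first term has no sign, and we remove it by correcting the barrier and weighting the entropy.

\begin{lemma}\label{lem:barrier}
Let $\kappa\ne0$. Let $\mu>0$ be small, and let $a>0$ be small in terms of $\mu$. For $t'\ge t_1$, put
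\[
b(t)=\Big(1+\frac\mu2\Big)a-\frac{\mu^2|\kappa|}{12}\,a^3\,(t-t').
\]
Suppose that $\|r(t')\|\le a$, and that $\|r(t)\|\le(1+\mu)a$ and $b(t)\ge(1-2\mu)a$ on $[t',t'']$. Then, for $t\in[t',t'']$,
\begin{equation}\label{eq:barrier}
\sum_\pm\int_0^1\big(|r^\pm|-b(t)-C\mu^2a\big)_+^2\,dz\le Ca\int_{t'}^tD\,dt,
\end{equation}
where $C$ does not depend on $\mu$.
\end{lemma}

\begin{proof}
Put $\lambda=-\mu^2\operatorname{sgn}\kappa$, and define
\[
\ell^\pm=b+\lambda\Psi^\pm,\qquad
k^\pm=\ell^\pm-\lambda(\ell^\pm)^2\Big(\frac{\alpha z}2-\frac{\kappa\Psi^\mp}4\Big),\qquad
\omega^\pm=1+\lambda\alpha z\,\ell^\pm .
\]
Then $\ell^\pm$ and $k^\pm$ equal $b+O(\mu^2a)$, and $\omega^\pm=1+O(\mu^2a)$. We study the functional
\[
I(t)=\sum_\pm\int_0^1\omega^\pm H^\pm(\vartheta-k^\pm,h)\,dz .
\]
At $t=t'$ we have $k^\pm\ge a$, so $I(t')=0$.

Apply \eqref{eq:bal} with the shifts $\Theta+k^\pm$. On the boundary, $k^+=k^-$ and $\omega^+=\omega^-$, so the boundary terms cancel by \eqref{eq:cancel}. By \eqref{eq:Hprod} and \eqref{eq:energy}, the shocks and the terms containing $\Theta'$ contribute at most $CaD$. Omitting the superscript $\pm$, and using \eqref{eq:etaf} and \eqref{eq:Htheta}, we obtain
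\begin{equation}\label{eq:Iprime}
I'\le CaD+\sum_\pm\int_{\{r>k\}}\Big(\int_k^r(\xi-k)L_\xi\omega\,d\xi-\omega\int_k^rL_\xi k\,d\xi\Big)dz .
\end{equation}
Fix a point with $r>k$, and let $k\le\xi\le r$. Each of $k,\xi,r,\ell$ equals $a+O(\mu a)$. In particular, $\varrho=r-k$ is $O(\mu a)$. Also $\ell^2=k^2+O(\mu^2a^3)$. By \eqref{eq:Lself} and \eqref{eq:Dsmall}, $L_\xi\ell=O(\mu^2a^2)$.

We first consider the weight. Since $L_\xi z=Q_\xi=\pm1+O(a)$, we have $L_\xi\omega=\pm\lambda\alpha k+O(\mu^2a^2)$. Hence
\begin{equation}\label{eq:weight}
\int_k^r(\xi-k)L_\xi\omega\,d\xi=\pm\tfrac12\lambda\alpha k\varrho^2+O(\mu^3a^3\varrho).
\end{equation}

We next consider the barrier. By \eqref{eq:Lcross},
\[
L_\xi k=b'+\lambda L_\xi\Psi-\frac{\lambda\ell^2}2\big(\alpha Q_\xi+\kappa r^\mp\big)+O(\mu^4a^3+\mu^2a^4).
\]
Insert \eqref{eq:Lself}. The factor $\alpha Q_\xi+\kappa r^\mp=\pm\alpha+O(a)$ then multiplies $\lambda(\xi r-r^2/2-\ell^2/2)$, which is $O(\mu^3a^2)$. Since $a\le\mu$, we get
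\[
L_\xi k=\pm\lambda\alpha\Big(\xi r-\frac{r^2+k^2}2\Big)+b'-\lambda\Big(\frac{\kappa a^3}3+A_0\Big)+O(\mu^3a^3+D).
\]
By \eqref{eq:A0} and the choice of $\lambda$,
\[
b'-\lambda\Big(\frac{\kappa a^3}3+A_0\Big)\ge\mu^2|\kappa|a^3\Big(-\frac1{12}+\frac13-\frac16\Big)-C\mu^3a^3 .
\]
Moreover, $\int_k^r\big(\xi r-\frac12(r^2+k^2)\big)\,d\xi=\frac12k\varrho^2$. Therefore
\begin{equation}\label{eq:level}
\omega\int_k^rL_\xi k\,d\xi\ge\pm\tfrac12\lambda\alpha k\varrho^2+\Big(\frac{|\kappa|}{12}-C\mu\Big)\mu^2a^3\varrho-C\varrho D .
\end{equation}

The leading terms of \eqref{eq:weight} and \eqref{eq:level} cancel in \eqref{eq:Iprime}. If $\mu$ is small compared with $|\kappa|$, what remains is $I'\le CaD$. Since $\omega H\ge\frac14(r-k)_+^2$ and $k\le b+C\mu^2a$, we obtain \eqref{eq:barrier} with $r^\pm$ in place of $|r^\pm|$. The mirror image of the solution satisfies the same hypotheses, and it gives the estimate for $-r^\pm$.
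\end{proof}

\subsection{Iteration}

\begin{proposition}\label{prop:decay}
If $\kappa\neq0$ and $\varepsilon$ is small, then $\|r(t)\|\le C\varepsilon(1+\varepsilon^2t)^{-1/2}$ for all $t\ge t_1$.
\end{proposition}

\begin{proof}
Fix $m\ge1$ with $a=a_m>0$, and take $b$ as in Lemma \ref{lem:barrier} with $t'=t_m$. Let $m^*$ be the first index $n>m$ such that
\begin{equation}\label{eq:stop}
\int_{t_m}^{t_n}D\,dt>\mu^6a^2\qquad\text{or}\qquad b(t_{n-1})\le(1-\mu)a .
\end{equation}
Then $t_{m^*}-t_m\le C/(\mu a^2)$. Since $b$ changes by $O(a^3)$ in one step, $b\ge(1-2\mu)a$ up to $t_{m^*}$.

Let $m\le n<m^*$, and suppose that $a_j\le(1+\frac34\mu)a$ for $m\le j\le n$. By \eqref{eq:step1}, $\|r\|\le(1+\mu)a$ on $[t_m,t_{n+1}]$. If also $\int_{t_m}^{t_{n+1}}D\,dt\le\mu^6a^2$, we combine \eqref{eq:barrier} with \eqref{eq:step2} at the level $k=b(t_n)+C\mu^2a$. This gives
\begin{equation}\label{eq:descend}
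a_{n+1}\le b(t_n)+C\mu^2a\le b(t_n)+\tfrac14\mu a,
\end{equation}
provided that $\mu\le\frac14$ is small enough. We fix such a $\mu$, and let the constants depend on it from now on. By induction, $a_n\le(1+\frac34\mu)a$ for all $m\le n<m^*$. There are two possibilities at $m^*$.

\textbf{Case 5.1.} \emph{The first condition in \eqref{eq:stop} holds.} Then $a_{m^*}\le(1+\mu)a$. By \eqref{eq:energy}, $E(t_m)-E(t_{m^*})\ge a^2/C_1$ for a fixed constant $C_1$.

\textbf{Case 5.2.} \emph{Only the second condition holds.} Then \eqref{eq:descend} gives $a_{m^*}\le(1-\frac\mu2)a$, while $E(t_{m^*})\le E(t_m)$.

Put $\mathcal F_n=a_n^2+C_1E(t_n)$, which is comparable to $a_n^2$. In both cases $\mathcal F_{m^*}\le\mathcal F_m-\frac\mu2a^2$. Thus there is a fixed $c_0>0$ such that
\[
\mathcal F_{m^*}\le(1-c_0)\mathcal F_m,\qquad t_{m^*}-t_m\le C/\mathcal F_m .
\]
Define $m_0=1$ and $m_{j+1}=m_j^*$. We stop if some $a_{m_j}$ vanishes, since the solution is constant from then on. Summing a geometric series gives $t_{m_{j+1}}-t_1\le C/\mathcal F_{m_j}$. For $t_{m_j}\le t\le t_{m_{j+1}}$, we conclude from \eqref{eq:unif} that
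\[
\|r(t)\|^2\le C\mathcal F_{m_j}\le C\min\Big\{\varepsilon^2,\frac1{t-t_1}\Big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jet}{\rm(ii)} and of decay in Theorem \ref{thm:tube}]
In both theorems $\kappa\ne0$. Propositions \ref{prop:global} and \ref{prop:decay}, with the bound $|w|\le C\varepsilon$ for $t\le t_1$, give
\[
|\theta-\theta_\infty|+|h|\le C\varepsilon(1+\varepsilon^2t)^{-1/2}.
\]
For the jet, $1+x$ and $1+t$ are comparable. So \eqref{eq:main2} holds with $U_\infty=\bar q(\cos\theta_\infty,\sin\theta_\infty)$. For \eqref{eq:psys} the total momentum is conserved, so $\theta_\infty=\int_0^1\mathsf u_0\,dz$.
\end{proof}

\section{Optimality of the decay rate}

For the uniform data in Theorems \ref{thm:jet} and \ref{thm:tube}, we have $\tau=0$ and $\theta_0=0$, and $h_0$ is a constant with $|h_0|$ comparable to $\varepsilon$. Since $\TV w_0=0\le K_0$, the first step of the construction is like all the others. Hence Section 4 and Lemma \ref{lem:Psi} apply from $t=0$ on. In this section $\kappa$ may vanish.

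\begin{proposition}\label{prop:lower}
For these data, $\|r(t)\|\ge\varepsilon/C$ whenever $0\le t\le C^{-1}(|\kappa|\varepsilon^2+\varepsilon^3)^{-1}$.
\end{proposition}

\begin{proof}
By \eqref{eq:unif}, $\|r\|\le C\varepsilon$ and $\int_0^\infty D\,dt\le C\varepsilon^2$. Define
\[
J(t)=\sum_\pm\int_0^1\Big((\Psi^\pm)^2N^\pm+2\alpha z\,\Psi^\pm\eta^\pm[\xi]-\frac{\alpha^2z^2}3\,\eta^\pm[\xi^3]\Big)dz,
\]
where $[\xi]$ and $[\xi^3]$ refer to $f(\xi)=\xi$ and $f(\xi)=\xi^3$ in \eqref{eq:etaf}. Clearly $|J(t)|\le C\|r(t)\|^2$. At $t=0$ we have $\Psi^\pm=h_0(z-\frac12)+O(\varepsilon^2)$, so $J(0)=h_0^2/6+O(\varepsilon^3)$.

We differentiate $J$ by \eqref{eq:bal}. The boundary terms cancel by \eqref{eq:NQbc}, \eqref{eq:cancel} and Lemma \ref{lem:Psi}. The first two weights are $O(\varepsilon)$, and $\eta^\pm[\xi^3]$ vanishes to fourth order at the origin. So the shocks and the terms containing $\Theta'$ contribute $O(\varepsilon D)$.

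It remains to compute three integrands, in which we omit the superscript $\pm$. We use \eqref{eq:A0}, \eqref{eq:Lself} and $Q_\xi=Q_0+O(\varepsilon^2)$. Up to errors $O(|\kappa|\varepsilon^4+\varepsilon^5+\varepsilon D)$, they are
\begin{align*}
2\Psi L_0\Psi&\approx-\alpha\Psi Q_0r^2,\\
2\alpha\int_0^r\xi\,(\Psi Q_\xi+zL_\xi\Psi)\,d\xi&\approx\alpha\Psi Q_0r^2\pm\frac{\alpha^2zr^4}6,\\
-\frac{2\alpha^2z}3\int_0^r\xi^3Q_\xi\,d\xi&\approx\mp\frac{\alpha^2zr^4}6 .
\end{align*}
The right sides add up to zero. Consequently,
\[
|J(t)-J(0)|\le C(|\kappa|\varepsilon^4+\varepsilon^5)\,t+C\varepsilon^3 .
\]
Thus $J(t)\ge h_0^2/8$ on the stated interval, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jet}{\rm(iii)} and of the lower bound in Theorem \ref{thm:tube}]
For \eqref{eq:psys} we have $\Theta\equiv0$, and the claim is Proposition \ref{prop:lower}. For the jet, $\vartheta$ has mean zero and $h$ has zero trace on the boundary. Hence $\|r(t)\|$ is at most $C$ times the oscillation of $U$ over the part of the jet downstream of the equipotential $t$. This part lies in $\{x>X\}$ when $t=C(1+X)$. Since $\kappa=0$ exactly when $\bar M=M_*$, Proposition \ref{prop:lower} gives \eqref{eq:main3}.
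\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} H.~W.~Alt, L.~A.~Caffarelli and A.~Friedman, Compressible flows of jets and cavities, J. Differential Equations, 56 (1985), 82--141.

\bibitem{Amadori} D.~Amadori, Initial-boundary value problems for nonlinear systems of conservation laws, Nonlinear Differ. Equ. Appl., 4 (1997), 1--42.

\bibitem{AG} D.~Amadori and G.~Guerra, Global BV solutions and relaxation limit for a system of conservation laws, Proc. Roy. Soc. Edinburgh Sect. A, 131 (2001), 1--26.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, Functions of Bounded Variation and Free Discontinuity Problems, Oxford University Press, 2000.

\bibitem{BCM} S.~Bianchini, R.~M.~Colombo and F.~Monti, $2\times2$ systems of conservation laws with $L^\infty$ data, J. Differential Equations, 249 (2010), 3466--3488.

\bibitem{Bressan} A.~Bressan, Hyperbolic Systems of Conservation Laws. The One-Dimensional Cauchy Problem, Oxford University Press, 2000.

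\bibitem{CKY} G.-Q.~Chen, V.~Kukreja and H.~Yuan, Stability of transonic characteristic discontinuities in two-dimensional steady compressible Euler flows, J. Math. Phys., 54 (2013), 021506.

\bibitem{CEGGP} J.-M.~Coron, S.~Ervedoza, S.~S.~Ghoshal, O.~Glass and V.~Perrollaz, Dissipative boundary conditions for $2\times2$ hyperbolic systems of conservation laws for entropy solutions in BV, J. Differential Equations, 262 (2017), 1--30.

\bibitem{CF} R.~Courant and K.~O.~Friedrichs, Supersonic Flow and Shock Waves, Interscience, New York, 1948.

\bibitem{Dafermos} C.~M.~Dafermos, Regularity and large time behaviour of solutions of a conservation law without convexity, Proc. Roy. Soc. Edinburgh Sect. A, 99 (1985), 201--239.

\bibitem{DY} M.~Ding and H.~Yuan, Stability of transonic jets with strong rarefaction waves for two-dimensional steady compressible Euler system, arXiv:1801.04791.

\bibitem{DiPerna} R.~J.~DiPerna, Global existence of solutions to nonlinear hyperbolic systems of conservation laws, J. Differential Equations, 20 (1976), 187--212.

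\bibitem{GL} J.~Glimm and P.~D.~Lax, Decay of solutions of systems of nonlinear hyperbolic conservation laws, Mem. Amer. Math. Soc., 101 (1970).

\bibitem{GT} J.~M.~Greenberg and D.~D.~M.~Tong, Decay of periodic solutions of $\partial u/\partial t+\partial f(u)/\partial x=0$, J. Math. Anal. Appl., 43 (1973), 56--71.

\bibitem{Lai} G.~Lai, Sonic-supersonic jet flows from a two-dimensional nozzle, J. Differential Equations, 360 (2023), 287--313.

\bibitem{Lax} P.~D.~Lax, Shock waves and entropy, in: Contributions to Nonlinear Functional Analysis, Academic Press, New York, 1971, 603--634.

\bibitem{Liu} T.-P.~Liu, Initial-boundary value problems for gas dynamics, Arch. Ration. Mech. Anal., 64 (1977), 137--168.

\bibitem{NS} T.~Nishida and J.~Smoller, Mixed problems for nonlinear conservation laws, J. Differential Equations, 23 (1977), 244--269.

\bibitem{Pack} D.~C.~Pack, On the formation of shock-waves in supersonic gas jets, Quart. J. Mech. Appl. Math., 1 (1948), 1--17.

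\bibitem{PRS} A.~Pandey and T.~Raja Sekhar, Sonic-supersonic jet flows from a straight two-dimensional nozzle with van der Waals equation of state, arXiv:2607.20203.

\bibitem{PT} B.~Perthame and A.~E.~Tzavaras, Kinetic formulation for systems of two conservation laws and elastodynamics, Arch. Ration. Mech. Anal., 155 (2000), 1--48.

\bibitem{Prandtl} L.~Prandtl, \"Uber die station\"aren Wellen in einem Gasstrahl, Phys. Z., 5 (1904), 599--601.

\bibitem{Serre} D.~Serre, La compacit\'e par compensation pour les syst\`emes hyperboliques non lin\'eaires de deux \'equations \`a une dimension d'espace, J. Math. Pures Appl., 65 (1986), 423--468.

\bibitem{SM} B.~R.~Seymour and M.~P.~Mortell, Nonlinear resonant oscillations in open tubes, J. Fluid Mech., 60 (1973), 733--749.

\bibitem{WX} C.~Wang and Z.~Xin, On an elliptic free boundary problem and subsonic jet flows for a given surrounding pressure, SIAM J. Math. Anal., 51 (2019), 1014--1045.

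\end{thebibliography}
\end{document}
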